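\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qst}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Leb}{\mathcal{L}^1}
\newcommand{\conc}{d_{\mathrm{conc}}}
\newcommand{\prok}{d_{\mathrm{P}}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\Fix}{Fix}

\title[Principal bundle structure via the Lipschitz order]
{Principal bundle structure of the space of metric measure spaces
via the Lipschitz order}
\author{Claude}
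\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kazukawa, Nakajima, and Shioya proved that scaling makes the space of
metric measure spaces, with the one-point space removed, into a locally
trivial but nontrivial principal $\R_+$-bundle, for both the box and the
concentration topology. They proved the same for the pyramidal
compactification with its fixed points removed. We give one short proof
of all three statements. Since scaling is monotone for a closed partial
order, every point that is not fixed is wandering, and integrating a bump
function along the orbits gives a local trivialization. No metric measure
invariant and no description of the fixed points is needed. In an
independent section we also shorten the classification of the fixed points.
\end{abstract}

\maketitle

\section{Introduction}

Let $\X$ be the set of isomorphism classes of metric measure spaces, that
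is, of complete separable metric spaces carrying a Borel probability
measure. Gromov \cite{Grmv} introduced two topologies on $\X$, the box
topology and the concentration topology, and a compactification $\Pi$ of
the latter whose points are called pyramids. The multiplicative group
$\R_+=(0,+\infty)$ acts on $\X$ and on $\Pi$ by rescaling distances. We
write $*$ for the one-point space and $\Fix(\Pi)$ for the set of pyramids
fixed by the whole group, and we put
\[
\X_*:=\X\setminus\{*\},\qquad \Sigma:=\X_*/\R_+,\qquad
\Pi_*:=\Pi\setminus\Fix(\Pi).
\]
Orbit spaces always carry the quotient topology.

For some other distances between spaces, scaling gives a cone structure.
This is so for the $L^{p,q}$-distortion distances studied by Sturm
\cite{St}, and for the Gromov--Hausdorff distance (see the introduction of
\cite{KNS}). Kazukawa, Nakajima, and Shioya \cite{KNS} discovered that
$\X$ behaves differently. All the theorems in this introduction are
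theirs; our contribution lies in the proofs.

\begin{thm}\label{thm:not-homeo}
Give $\X$ the box or the concentration topology. Then there is no
homeomorphism between $\X_*$ and $\Sigma\times\R_+$, and none between $\X$
and the cone over $\Sigma$. Nor is there one between $\Pi_*$ and
$(\Pi_*/\R_+)\times\R_+$.
\end{thm}

The main result of \cite{KNS} is the next theorem, together with its
counterpart for pyramids.

\begin{thm}\label{thm:bundle}
In each of the box and concentration topologies, the quotient map
$\X_*\to\Sigma$ is a principal $\R_+$-bundle that is locally trivial and
is not trivial.
\end{thm}

\begin{thm}\label{thm:bundle-Pi}
The quotient map $\Pi_*\to\Pi_*/\R_+$ is a principal $\R_+$-bundle that is
locally trivial and is not trivial.
\end{thm}

The only earlier proof known to us is the original one. It obtains local
trivializations from the partial diameter for the box topology, and from
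the separation distance for $\Pi$, using limit theorems for these
invariants \cite{MMG,OS}. The concentration case is deduced from the case
of $\Pi$. The hardest step is to show that the charts so obtained cover
$\Pi_*$. For this, the scale-invariant pyramids are classified by means of
an inverse limit of measure spaces and an inductive decomposition of a
measure. Later work has studied these pyramids further \cite{EKM} and has
used the classification to decompose arbitrary pyramids \cite{Miy}.

Our proof rests on the following observation. Suppose that
$\cP_n\to\cP$ and $t_n\cP_n\to\cP$ with $t_n\ge2$. Since
$2\cP_n\subset t_n\cP_n$, we get $2\cP\subset\cP$ in the limit, and this
forces $\cP$ to be fixed. Hence a pyramid that is not fixed is
\emph{wandering}: it has a neighborhood $U$ that is disjoint from $tU$ for
all $t\ge2$. If $\varphi$ is a bump function on $U$, then
\[
r(\cP):=\int_0^\infty\varphi(s^{-1}\cP)\,ds
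\]
is continuous and $1$-homogeneous on the union of the orbits that meet
$U$. This trivializes the bundle there. Pulling $r$ back to $\X_*$ settles
both of its topologies at once.

The passage from a wandering point to a local product structure by
integration along orbits is classical; see Antosiewicz--Dugundji \cite{AD}
and Bhatia--Szeg\H{o} \cite[Chapter IV]{BS} for flows, and Palais
\cite{Pal} for Lie groups. We include the few lines that it takes. The new
point is that the order supplies the wandering property. For nontriviality
we use the construction of \cite[Lemma 3.1]{KNS}, reduced to measures on
three points of the real line.

Although the classification of the fixed points is no longer needed for
the bundle theorems, it too has a short proof. Let $\cA$ be the set of
sequences $A=\{a_i\}_{i=1}^\infty$ with $a_1\ge a_2\ge\dots\ge0$ and
$\sum_i a_i\le1$. We give it the weak topology of $l^2$, which on $\cA$ is
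the topology of termwise convergence and is compact and metrizable. Put
\[
\cP_A:=\Bigl\{X\in\X \Bigm| \sum_{i=1}^\infty a_i\delta_{x_i}\le\mu_X
\text{ for some } x_1,x_2,\ldots\in X\Bigr\},
\]
where the points $x_i$ need not be distinct.

\begin{thm}\label{thm:Fix}
Each of the following conditions on a pyramid $\cP$ implies the others.
\begin{enumerate}
\item $\cP\in\Fix(\Pi)$.
\item $t\cP=\cP$ for at least one $t\ne1$.
\item $\Sep(\cP;\kappa_0,\dots,\kappa_N)\in\{0,+\infty\}$ whenever
$\kappa_0,\dots,\kappa_N>0$ and $\sum_j\kappa_j<1$.
\item $\cP=\cP_A$ for some $A\in\cA$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:A}
The assignment $A\mapsto\cP_A$ is a homeomorphism of $\cA$ onto
$\Fix(\Pi)$.
\end{thm}

That $A\mapsto\cP_A$ is an embedding was found independently by Esaki,
Kazukawa, and Mitsuishi \cite{EKM}.

Section \ref{sec:prelim} recalls the standard facts that we use.
Section \ref{sec:scale} contains the entire proof of Theorems
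\ref{thm:not-homeo}--\ref{thm:bundle-Pi}. Theorems \ref{thm:Fix} and
\ref{thm:A} are proved afterwards, in Section \ref{sec:inv}, and Section
\ref{sec:questions} raises two questions. No result of \cite{KNS} is
assumed.

\section{Preliminaries}\label{sec:prelim}

Our reference for this section is Shioya's book \cite{MMG}.

\subsection{Metric measure spaces}

An \emph{mm-space} $X$ is a complete separable metric space $(X,d_X)$ with
a Borel probability measure $\mu_X$. Two mm-spaces are identified if there
is a measure-preserving isometry between the supports of their measures,
and we replace an mm-space by its support whenever convenient. The
\emph{Lipschitz order} is defined by writing $Y\prec X$ if some
$1$-Lipschitz map $f\colon X\to Y$ satisfies $f_*\mu_X=\mu_Y$. For $t>0$
we put $tX:=(X,td_X,\mu_X)$.

\subsection{Box distance and observable distance}

A \emph{parameter} of $X$ is a Borel map $[0,1)\to X$ that sends the
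Lebesgue measure $\Leb$ to $\mu_X$. Every mm-space has one.

\begin{dfn}
The \emph{box distance} $\square(X,Y)$ is the infimum of those $\ep\ge0$
for which there are parameters $\xi$ of $X$ and $\eta$ of $Y$, and a Borel
set $J\subset[0,1)$ with $\Leb(J)\ge1-\ep$, such that
\[
|d_X(\xi(u),\xi(v))-d_Y(\eta(u),\eta(v))|\le\ep\qquad(u,v\in J).
\]
\end{dfn}

This is a metric on $\X$, and it defines the \emph{box topology}. For
Borel probability measures $\mu,\nu$ on a complete separable metric space
$Z$,
\begin{equation}\label{eq:box}
\square((Z,\mu),(Z,\nu))\le2\prok(\mu,\nu)\le2\tv(\mu,\nu),
\end{equation}
where $\prok$ is the Prokhorov distance and
$\tv(\mu,\nu)=\sup_B|\mu(B)-\nu(B)|$ \cite[Proposition 4.12]{MMG}. Thus
weak convergence of measures on $Z$ implies box convergence. The following
converse is used only in Section \ref{sec:inv}.

\begin{lem}[{\cite[Lemma 5.8]{GPW}, \cite[Theorem 3.1]{Lohr}}]
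\label{lem:embed}
If $\square(X_n,X)\to0$, then $X$ and all $X_n$ embed isometrically into
one complete separable metric space in such a way that $\mu_{X_n}\to\mu_X$
weakly.
\end{lem}

The \emph{concentration topology} is defined by the \emph{observable
distance} $\conc$, a metric on $\X$ with $\conc\le\square$
\cite[Chapter 5]{MMG}. Apart from this inequality, we use it only through
Theorem \ref{thm:Pi} below.

\subsection{Pyramid}

\begin{dfn}
A \emph{pyramid} is a nonempty box-closed set $\cP\subset\X$ that is
downward closed and upward directed for $\prec$. The set of pyramids is
denoted by $\Pi$. Pyramids $\cP_n$ \emph{converge weakly} to a pyramid
$\cP$, written $\cP_n\to\cP$, if the following hold.
\begin{enumerate}
\item[(W1)] Every $X\in\cP$ is the box limit of a sequence $X_n\in\cP_n$.
\item[(W2)] If $n_1<n_2<\cdots$ and $X_k\in\cP_{n_k}$ box-converges to
$X$, then $X\in\cP$.
\end{enumerate}
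\end{dfn}

Each mm-space $X$ determines the pyramid $\cP_X:=\{Y\in\X\mid Y\prec X\}$.

\begin{thm}[{\cite[Chapter 6]{MMG}}]\label{thm:Pi}
Weak convergence is induced by a metric $\rho$ on $\Pi$. The space
$(\Pi,\rho)$ is compact, and $X\mapsto\cP_X$ is a topological embedding of
$(\X,\conc)$ into it.
\end{thm}

In Section \ref{sec:inv} we also use that every pyramid $\cP$ has an
\emph{approximation}; in particular, there are $Y_n\in\cP$ with
$\cP_{Y_n}\to\cP$ \cite[Lemma 7.14]{MMG}.

\subsection{Separation distance}

This notion enters only in Theorem \ref{thm:Fix} and Section
\ref{sec:inv}. Let $N\ge1$ and $0<\kappa_0,\dots,\kappa_N<1$. One defines
$\Sep(X;\kappa_0,\dots,\kappa_N)$ as the supremum of
$\min_{j\ne l}d_X(B_j,B_l)$ over Borel sets $B_0,\dots,B_N\subset X$ with
$\mu_X(B_j)\ge\kappa_j$. For a pyramid, one puts
\[
\Sep(\cP;\kappa_0,\dots,\kappa_N):=\lim_{\delta\to0+}\,\sup_{X\in\cP}
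\Sep(X;\kappa_0-\delta,\dots,\kappa_N-\delta).
\]
The supremum does not increase as $\delta$ decreases.

\section{Scale-change action}\label{sec:scale}

For a pyramid $\cP$ and $t>0$, put $t\cP:=\{tX\mid X\in\cP\}$. We begin
with three elementary facts.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item Scaling is a continuous action of $\R_+$ on $\Pi$, and on $\X$ with
either topology.
\item If $s\le t$, then $s\cP\subset t\cP$. Consequently, if $t\cP=\cP$
for one $t\ne1$, then $\cP\in\Fix(\Pi)$.
\item If $\cP_n\to\cP$, $\cQ_n\to\cQ$, and $\cP_n\subset\cQ_n$ for all
$n$, then $\cP\subset\cQ$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The definition of $\square$ gives
\[
\square(tX,tY)\le\max\{1,t\}\,\square(X,Y),\qquad
\square(sX,tX)\le\max\{\ep,|s-t|\diam K\}
\]
for any bounded Borel set $K\subset X$ with $\mu_X(K)\ge1-\ep$. So the
action on $(\X,\square)$ is continuous. As it preserves $\prec$, each
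$t\cP$ is a pyramid. Let $t_n\to t$ and $\cP_n\to\cP$. A sequence $X_n$
box-converges to $X$ if and only if $t_nX_n$ box-converges to $tX$, and
likewise along subsequences. Hence (W1) and (W2) carry over, and
$t_n\cP_n\to t\cP$. The case of $(\X,\conc)$ follows from Theorem
\ref{thm:Pi}, since $\cP_{tX}=t\cP_X$.

(2) The inclusion holds because $sX\prec tX$. Suppose that $t\cP=\cP$,
where we may take $t>1$. Any $s>0$ lies in $[t^k,t^{k+1}]$ for some integer
$k$, and then $\cP=t^k\cP\subset s\cP\subset t^{k+1}\cP=\cP$.

(3) Apply (W1) to $\cP_n$ and then (W2) to $\cQ_n$.
\end{proof}

If $X\ne*$, then $2X\ne X$, because doubling the metric strictly increases
$\iint\arctan d_X\,d\mu_X\,d\mu_X$. Thus $\cP_X\in\Pi_*$, and we have
continuous equivariant injections
\begin{equation}\label{eq:chain}
(\X_*,\square)\longrightarrow(\X_*,\conc)\longrightarrow\Pi_* .
\end{equation}
From now on, $E$ is any one of these three metrizable spaces and
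$\pi\colon E\to E/\R_+$ is the quotient map. We prove nontriviality first.

\begin{lem}\label{lem:nonmetr}
The space $E/\R_+$ is not metrizable.
\end{lem}

\begin{proof}
For $0<p<1$, put $\mu_p:=(1-p)\delta_0+p\delta_1$ and $Y_p:=(\R,\mu_p)$.
Suppose that a metric $d$ induces the topology of $E/\R_+$. By
\eqref{eq:chain}, the function $h(X):=d(\pi(X),\pi(Y_{1/2}))$ on $\X_*$ is
box-continuous and scale-invariant. Fix $p$, and consider the three-point
spaces
\[
Z_{\ep,R}:=(\R,(1-\ep)\mu_p+\ep\delta_R),\qquad 0<\ep<1,\quad R>1.
\]
By \eqref{eq:box}, $R^{-1}Z_{\ep,R}$ box-converges to $Y_\ep$ as
$R\to\infty$, so that
\[
h(Y_\ep)=\lim_{R\to\infty}h(Z_{\ep,R}).
\]
Also by \eqref{eq:box}, $\square(Z_{\ep,R},Y_p)\le2\ep$ for every $R$. The
continuity of $h$ at $Y_p$ now gives $h(Y_p)=\lim_{\ep\to0+}h(Y_\ep)$,
which does not depend on $p$. But $Y_{1/2}$ and $Y_{1/3}$ lie in different
orbits, so $h(Y_{1/2})=0<h(Y_{1/3})$, a contradiction.
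\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:not-homeo}]
Both $(E/\R_+)\times\R_+$ and the cone over $E/\R_+$ contain a copy of
$E/\R_+$, so neither is metrizable. The spaces $E$ and $\X$ are
metrizable.
\end{proof}

We turn to local triviality. The next lemma is the key step.

\begin{lem}\label{lem:wander}
Every $\cP_0\in\Pi_*$ is the center of an open $\rho$-ball $U\subset\Pi$
such that $U\cap tU=\emptyset$ for all $t\ge2$, and hence also for all
$t\le1/2$.
\end{lem}

\begin{proof}
Otherwise there are pyramids $\cP_n$ and numbers $t_n\ge2$ with
$\cP_n\to\cP_0$ and $t_n\cP_n\to\cP_0$. We apply Lemma \ref{lem:basic}.
Since $2\cP_n\subset t_n\cP_n$ and $2\cP_n\to2\cP_0$, we have
$2\cP_0\subset\cP_0$. The opposite inclusion always holds, so
$2\cP_0=\cP_0$ and $\cP_0\in\Fix(\Pi)$. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:r}
Every $\cP_0\in\Pi_*$ has an invariant open neighborhood $V$ with a
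continuous function $r\colon V\to\R_+$ such that $r(t\cP)=t\,r(\cP)$ for
all $t>0$ and $\cP\in V$.
\end{lem}

\begin{proof}
Take $U$ from Lemma \ref{lem:wander}, and let $\delta$ be its radius. The
continuous function $\varphi(\cP):=\max\{\delta-\rho(\cP,\cP_0),0\}$ is
positive exactly on $U$. On $V:=\bigcup_{t>0}tU$, define
\[
r(\cP):=\int_0^\infty\varphi(s^{-1}\cP)\,ds .
\]
The substitution $s=tu$ gives $r(t\cP)=t\,r(\cP)$. For $\cP\in U$, the
integrand is positive at $s=1$, is at most $\delta$, and vanishes outside
$[1/2,2]$. Hence $r$ is positive and finite on $U$, and it is continuous
there by dominated convergence. By homogeneity, the same holds on each of
the open sets $tU$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:bundle} and \ref{thm:bundle-Pi}]
Pulling back Lemma \ref{lem:r} along \eqref{eq:chain}, we see that each
point of $E$ has an invariant open neighborhood $W$ with a continuous
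$1$-homogeneous function $r\colon W\to\R_+$. As $W$ is open and invariant,
$\pi(W)$ is open and $\pi\colon W\to\pi(W)$ is a quotient map. The
continuous map $x\mapsto r(x)^{-1}x$ is constant on orbits, so it descends
to a continuous section $\sigma\colon\pi(W)\to W$ with $r\circ\sigma=1$.
Therefore
\[
W\ni x\longmapsto(\pi(x),r(x))\in\pi(W)\times\R_+
\]
is an equivariant homeomorphism over $\pi(W)$, with inverse
$(b,t)\mapsto t\sigma(b)$. In particular, the action is free, and the
translation function $(x,tx)\mapsto t=r(tx)/r(x)$ is continuous. Thus
$\pi$ is a locally trivial principal $\R_+$-bundle. By Theorem
\ref{thm:not-homeo}, it is not trivial.
\end{proof}

\begin{rem}
The order also shows that $\Sigma$ is Hausdorff, as was proved in
\cite{KNS} for the box topology. Since $\pi$ is open, it suffices to check
that the orbit relation is closed. Let $X_n\to X$ and $t_nX_n\to Y$ in
$\X_*$, in either topology. If $t_n\to\infty$ along a subsequence, then
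Lemma \ref{lem:basic} gives $\cP_X\subset\cP_{s^{-1}Y}$ for every $s>0$,
and letting $s\to\infty$ yields $X=*$, which is excluded. By symmetry,
$t_n$ does not accumulate at $0$ either. So $t_n$ accumulates at some
$t\in\R_+$, and $Y=tX$.
\end{rem}

\section{Scale-invariant pyramids}\label{sec:inv}

Here we prove Theorems \ref{thm:Fix} and \ref{thm:A}. For an mm-space $X$,
let $A(X)\in\cA$ list the masses of its atoms in nonincreasing order,
completed by zeros if necessary. Then $X\in\cP_{A(X)}$. Each $\cP_A$ is
stable under pushing the measure forward by a Borel map; in particular, it
is downward closed.

For $A\in\cA$, put $s_k:=a_1+\dots+a_k$ for $0\le k\le\infty$, and define
\[
\nu_A:=\sum_{i=1}^\infty a_i\delta_{s_i}+\Leb|_{[s_\infty,1]},\qquad
I_A:=([0,1],\nu_A).
\]
We have $A(I_A)=A$. The space $I_A$ is a variant of the test space in
\cite[Lemma 4.4]{KNS}, with the atoms placed as in Kingman's paintbox
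construction so that it depends continuously on $A$.

\subsection{Characterization of $\Fix(\Pi)$}

We need two lemmas. Part (2) of the first follows the compactness argument
of \cite[Lemma 4.5]{KNS}. The extension step in the second is the usual
one in the theory of dissipation; compare \cite[Chapter 8]{MMG} and
\cite{EKM}.

\begin{lem}\label{lem:limit}
Let $A_n=\{a_{ni}\}_i$ converge to $A=\{a_i\}_i$ in $\cA$.
\begin{enumerate}
\item $I_{A_n}$ box-converges to $I_A$.
\item If $X_n\in\cP_{A_n}$ box-converges to $X$, then $X\in\cP_A$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $f\colon[0,1]\to\R$ be $1$-Lipschitz. Since $a_i\le1/i$,
\[
\Bigl|\int f\,d\nu_A-\sum_{i=1}^k a_if(s_i)-\int_{s_k}^1f(s)\,ds\Bigr|
\le\sum_{i>k}\int_{s_{i-1}}^{s_i}|f(s_i)-f(s)|\,ds
\le\sum_{i>k}a_i^2\le\frac1k .
\]
So $A\mapsto\int f\,d\nu_A$ is a uniform limit of continuous functions on
$\cA$. Hence $\nu_{A_n}\to\nu_A$ weakly, and \eqref{eq:box} applies.

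(2) By Lemma \ref{lem:embed}, we may assume that $\mu_{X_n}\to\mu_X$
weakly on one complete separable metric space. Choose points $x_{ni}$ with
$\sum_ia_{ni}\delta_{x_{ni}}\le\mu_{X_n}$. The measures $\mu_{X_n}$ are
uniformly tight, so if $a_i>0$, then $x_{ni}$ lies in a fixed compact set
for all large $n$. After passing to a diagonal subsequence, $x_{ni}\to x_i$
for every such $i$. Whenever $a_k>0$, the inequality
$\sum_{i\le k}a_{ni}\delta_{x_{ni}}\le\mu_{X_n}$ passes to the weak limit.
Thus $\sum_{a_i>0}a_i\delta_{x_i}\le\mu_X$.
\end{proof}

\begin{lem}\label{lem:atoms}
If a pyramid $\cP$ satisfies condition {\rm(3)} of Theorem \ref{thm:Fix}
and $X\in\cP$, then $\cP_{A(X)}\subset\cP$.
\end{lem}

\begin{proof}
Write $A(X)=\{a_i\}_i$ and let $Y\in\cP_{A(X)}$. The identity of $Y$ is a
pointwise limit of Borel maps with finite image. By \eqref{eq:box} and the
closedness of $\cP$, we may therefore assume that $Y=\{y_0,\dots,y_N\}$ is
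finite, with masses $p_j>0$. Since $*\in\cP$, we may take $N\ge1$. We embed
$Y$ isometrically in $(\R^{N+1},\|\cdot\|_\infty)$ by
$y\mapsto(d_Y(y,y_j))_j$.

There is a Borel partition of $X$ into pieces of measures
$p_0,\dots,p_N$. Indeed, choose $w_i\in Y$ with
$\sum_ia_i\delta_{w_i}\le\mu_Y$, put the $i$-th atom of $X$ into the
$j$-th piece when $w_i=y_j$, and divide the nonatomic part of $\mu_X$ to
make up the remaining masses.

Let $0<\ep<\min_jp_j/2$. The $j$-th piece contains a compact set of measure
at least $p_j-\ep$, and these compact sets are at positive distance from
one another. Hence $\Sep(\cP;p_0-\ep,\dots,p_N-\ep)$ is positive, and by
assumption it is infinite. So some $X'\in\cP$ contains Borel sets $B_j$
with $\mu_{X'}(B_j)\ge p_j-2\ep$ whose mutual distances exceed $\diam Y$.
The map sending each $B_j$ to $y_j$ is $1$-Lipschitz. McShane's extension,
applied to each coordinate, extends it to a $1$-Lipschitz map
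$g\colon X'\to(\R^{N+1},\|\cdot\|_\infty)$. Then
$(\R^{N+1},g_*\mu_{X'})\in\cP$, and
\[
\tv(g_*\mu_{X'},\mu_Y)\le2(N+1)\ep,
\]
because both measures are at least $\sum_j(p_j-2\ep)\delta_{y_j}$. Letting
$\ep\to0$ and using \eqref{eq:box}, we obtain $Y\in\cP$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Fix}]
The set $\cP_A$ is unchanged by scaling, and $\Sep$ is $1$-homogeneous.
This gives $(4)\Rightarrow(1)\Rightarrow(2)\Rightarrow(3)$.

Assume (3). Take $Y_n\in\cP$ with $\cP_{Y_n}\to\cP$. After passing to a
subsequence, $A_n:=A(Y_n)$ converges to some $A\in\cA$. By Lemma
\ref{lem:atoms},
\[
\cP_{Y_n}\subset\cP_{A_n}\subset\cP .
\]
The first inclusion, (W1), and Lemma \ref{lem:limit}(2) give
$\cP\subset\cP_A$. The second gives $I_{A_n}\in\cP$, so $I_A\in\cP$ by
Lemma \ref{lem:limit}(1). Applying Lemma \ref{lem:atoms} to $I_A$, we get
$\cP_A\subset\cP$.
\end{proof}

\subsection{Topological structure of $\Fix(\Pi)$}

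\begin{proof}[Proof of Theorem \ref{thm:A}]
We first check that every $\cP_A$ is a pyramid. It contains $*$, is
downward closed, and is box-closed by Lemma \ref{lem:limit}(2). Given
$X,Y\in\cP_A$, write $\mu_X=\sum_ia_i\delta_{x_i}+\alpha$ and
$\mu_Y=\sum_ia_i\delta_{y_i}+\beta$, where $\alpha$ and $\beta$ are
measures of mass $m:=1-s_\infty$. Give $X\times Y$ the maximum metric and
the measure $\sum_ia_i\delta_{(x_i,y_i)}+m^{-1}\alpha\otimes\beta$, the
last term being omitted if $m=0$. This space lies in $\cP_A$ and dominates
$X$ and $Y$. So $\cP_A$ is a pyramid, and by Theorem \ref{thm:Fix} the map
$A\mapsto\cP_A$ has image $\Fix(\Pi)$.

If $I_A\in\cP_B$ with $B=\{b_i\}_i$, then some set of at most $k$ points
has $\nu_A$-measure at least $b_1+\dots+b_k$. Hence
$b_1+\dots+b_k\le a_1+\dots+a_k$ for every $k$. By symmetry,
$\cP_A=\cP_B$ implies $A=B$.

Let $A_n\to A$, and let $\cQ$ be the limit of a subsequence of
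$\cP_{A_n}$. Lemma \ref{lem:limit}, with (W1) and (W2), gives
$\cQ\subset\cP_A$ and $I_A\in\cQ$. Since the action is continuous,
$\cQ\in\Fix(\Pi)$, and so $\cP_A\subset\cQ$ by Lemma \ref{lem:atoms}. Thus
$\cQ=\cP_A$. As $\Pi$ is compact, $\cP_{A_n}\to\cP_A$. We have obtained a
continuous bijection from the compact space $\cA$ to the Hausdorff space
$\Fix(\Pi)$, which is a homeomorphism.
\end{proof}

\section{Further questions}\label{sec:questions}

The ball in Lemma \ref{lem:wander} is found by contradiction, so the proof
does not tell us its size.

\begin{qst}
For the metric $\rho$ of \cite{MMG}, is there an explicit lower bound for
the radius of this ball in terms of $\rho(\cP_0,2\cP_0)$?
\end{qst}

Lemmas \ref{lem:wander} and \ref{lem:r} apply to any continuous
$\R_+$-action on a metric space with a closed partial order for which the
orbit maps $t\mapsto tx$ are nondecreasing. Section \ref{sec:inv}, in
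contrast, uses the geometry of mm-spaces.

\begin{qst}
What are the fixed points of scaling in Yokota's pyramidal
compactification \cite{Yok} of the space of asymmetric metric measure
spaces?
\end{qst}

\begin{thebibliography}{99}

\bibitem{AD}
H.~A. Antosiewicz and J.~Dugundji,
\emph{Parallelizable flows and Lyapunov's second method},
Ann. of Math. (2) \textbf{73} (1961), 543--555.

\bibitem{BS}
N.~P. Bhatia and G.~P. Szeg\H{o},
\emph{Stability theory of dynamical systems},
Grundlehren Math. Wiss. 161, Springer, 1970.

\bibitem{EKM}
S.~Esaki, D.~Kazukawa, and A.~Mitsuishi,
\emph{Invariants for Gromov's pyramids and their applications},
arXiv:2308.01620.

\bibitem{GPW}
A.~Greven, P.~Pfaffelhuber, and A.~Winter,
\emph{Convergence in distribution of random metric measure spaces
($\Lambda$-coalescent measure trees)},
Probab. Theory Related Fields \textbf{145} (2009), 285--322.

\bibitem{Grmv}
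M.~Gromov,
\emph{Metric structures for Riemannian and non-Riemannian spaces},
Progr. Math. 152, Birkh\"auser, 1999.

\bibitem{KNS}
D.~Kazukawa, H.~Nakajima, and T.~Shioya,
\emph{Principal bundle structure of the space of metric measure spaces},
arXiv:2304.06880. Numbering refers to the version of April 2023.

\bibitem{Lohr}
W.~L\"ohr,
\emph{Equivalence of Gromov-Prohorov- and Gromov's box-metric on the space
of metric measure spaces},
Electron. Commun. Probab. \textbf{18} (2013), no.~17.

\bibitem{Miy}
T.~Miyamoto,
\emph{Direct sums and decompositions of Gromov's pyramids},
arXiv:2604.12302.

\bibitem{OS}
R.~Ozawa and T.~Shioya,
\emph{Limit formulas for metric measure invariants and phase transition
property},
Math. Z. \textbf{280} (2015), 759--782.

\bibitem{Pal}
R.~S. Palais,
\emph{On the existence of slices for actions of non-compact Lie groups},
Ann. of Math. (2) \textbf{73} (1961), 295--323.

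\bibitem{MMG}
T.~Shioya,
\emph{Metric measure geometry},
IRMA Lect. Math. Theor. Phys. 25, EMS, 2016.

\bibitem{St}
K.-T. Sturm,
\emph{The space of spaces: curvature bounds and gradient flows on the
space of metric measure spaces},
Mem. Amer. Math. Soc. \textbf{290} (2023).

\bibitem{Yok}
S.~Yokota,
\emph{Pyramidal compactification of asymmetric metric measure spaces via
adjoint transport},
arXiv:2608.01145.

\end{thebibliography}

\end{document}
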